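# Moduli spaces for all uniserial and local modules over a finite-dimensional algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongartz and Huisgen-Zimmermann showed that the uniserial modules with a given composition series are parametrized, with repetitions, by an intrinsic quasi-projective variety. We remove the repetitions, for every algebra and in every characteristic. The modules $M$ with simple top, fixed radical layers and fixed numbers $\dim\operatorname{End}(M/J^iM)$ have a quasi-projective moduli space, and their parameter variety is a Zariski locally trivial bundle of affine spaces over it. Fixing $\dim\operatorname{End}(M)$ alone does not suffice. Every quasi-projective variety occurs as such a moduli space, already for uniserial modules of length four.

## 1. Introduction

Let $K$ be an algebraically closed field and $\Lambda=K\Gamma/I$ a finite-dimensional algebra, with $I$ admissible and with radical $J$. A *prevariety* is a reduced $K$-scheme of finite type, and a *variety* is a separated prevariety. Subvarieties are locally closed and reduced, and points are closed points.

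Let $\mathbb S=(S_0,\dots,S_l)$ be a sequence of finite-dimensional semisimple modules, and let $P$ be the projective cover of $S_0$. A module $M$ has *layering* $\mathbb S$ if $J^{l+1}M=0$ and $J^iM/J^{i+1}M\cong S_i$ for $0\le i\le l$. Put
$$X(\mathbb S)=\{\text{submodules }C\subseteq P : P/C\text{ has layering }\mathbb S\}.$$
This is a subvariety of a Grassmannian. It carries an action of the unipotent group
$$G=1+N,\qquad N=\operatorname{Hom}_\Lambda(P,JP).$$

By projectivity of $P$, the orbits correspond to the isomorphism classes of modules $M$ with layering $\mathbb S$ equipped with an identification $M/JM\cong S_0$. If $S_0$ is simple, so that the modules are *local*, the orbits correspond to ordinary isomorphism classes. If all the $S_i$ are simple, the modules are uniserial, and $X(\mathbb S)$ is the variety $\mathcal G\text{-Uni}(\mathbb S)$ of [BH2].

### Previously known results

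The main theorem of [BH2] (Theorem A, with Corollaries B and C) says that the varieties $V_p$ of [H1], which parametrize the uniserial modules with mast $p$, form an affine open cover of the intrinsic quasi-projective variety $\mathcal G\text{-Uni}(\mathbb S)$. Such covers were extended beyond uniserial modules in [H2].

These varieties list a module many times. By [BH4, Theorem A], the points representing a uniserial module $U$ form an affine space of dimension $\mu-\dim\operatorname{End}U$, where $\mu$ is the multiplicity of $S_0$ in $\mathbb S$. When all these spaces are points, $X(\mathbb S)$ is itself the geometric quotient of the corresponding classical module variety. In general the dimension jumps and no geometric quotient exists.

Moduli spaces have been constructed for the following classes:

- all modules of a given dimension and squarefree top, precisely when the corresponding submodules of $P$ are all fully invariant [H2];
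- modules without proper top-stable degenerations [DHW];
- graded local modules over graded algebras [BHT];
- stable modules, which have only scalar endomorphisms [Ki].

Every affine variety [H1, Theorem G] and every projective variety [Hi] is known to occur as a moduli space of modules.

There are also general results on unipotent actions. Rosenlicht's theorem [Ro] gives some finite partition into pieces with geometric quotients, without identifying the pieces. Greuel and Pfister [GP] construct such partitions of affine schemes in characteristic zero, from filtrations of the coordinate ring and the Lie algebra. The $\hat U$-theorems of non-reductive invariant theory [BDHK, Q, Mo] and the stratifications of [BHK] use a multiplicative group grading the unipotent group; see also [HHJ, CM]. For an ungraded algebra, $X(\mathbb S)$ comes with no such action.

### New results

For a module $M$ with layering $\mathbb S$, put
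$$h_i(M)=\dim\operatorname{Hom}_\Lambda(M,\,JM/J^{i+1}M)\qquad(0\le i\le l).$$
If $M$ is local, then $h_i(M)=\dim\operatorname{End}_\Lambda(M/J^{i+1}M)-1$. For $h=(h_0,\dots,h_l)$, let $X(\mathbb S,h)$ be the set of $C\in X(\mathbb S)$ with $h_i(P/C)=h_i$ for all $i$. These sets partition $X(\mathbb S)$ into finitely many $G$-stable subvarieties.

**Theorem A.** *Let $\Lambda$ and $\mathbb S$ be arbitrary, and suppose $X(\mathbb S,h)\neq\emptyset$. Put $r=\sum_{i=1}^l\dim\operatorname{Hom}_\Lambda(P,S_i)-h_l$.*

1. *There is a geometric quotient $\pi:X(\mathbb S,h)\to Y(\mathbb S,h)$ by $G$, and $Y(\mathbb S,h)$ is a quasi-projective variety.*
2. *Zariski locally on $Y(\mathbb S,h)$, the map $\pi$ is a projection $V\times\mathbb A^r\to V$.*
3. *If $S_0$ is simple, then $Y(\mathbb S,h)$ is a coarse moduli space for the modules with invariants $(\mathbb S,h)$. More strongly, on the category of varieties it represents the Zariski sheafification of the functor of isomorphism classes of families of such modules.*

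For uniserial modules this strengthens the main theorem of [BH2]. Each $V_p\cap X(\mathbb S,h)$ is an $\mathbb A^r$-bundle over an open subset of $Y(\mathbb S,h)$, and these open subsets cover $Y(\mathbb S,h)$. The new varieties are again quasi-projective and independent of the presentation of $\Lambda$, and every uniserial module now occurs exactly once. The case in which all orbits are points is the case of a single piece with $r=0$. We assert the existence of a universal family only locally on $Y(\mathbb S,h)$.

The last invariant $h_l$ already fixes the orbit dimension, so one might hope to discard the others. This is impossible.

**Theorem B.** *Suppose $\operatorname{char}K\ne2,3$. There is a local algebra $\Lambda$ on three generators with the following properties, where $\mathbb S$ consists of twelve copies of the simple module.*

1. *All uniserial modules of length $12$ have isomorphic endomorphism algebras, of dimension $4$.*
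2. *There is no morphism from $X(\mathbb S)$ to a $K$-scheme, separated or not, whose nonempty fibres on points are the isomorphism classes.*

For algebras graded by path length this phenomenon does not occur (Proposition 3 below).

Finally, quasi-projectivity is the exact conclusion, both in Theorem A and in [BH2, Corollary B].

**Theorem C.** *Every nonempty quasi-projective variety is isomorphic to $X(\mathbb S)=Y(\mathbb S,0)$ for some algebra with an acyclic quiver on four vertices and some sequence $\mathbb S$ of four simple modules. Length four is optimal: $\mathbb A^1\setminus\{0\}$ is not of the form $X(\mathbb S)$ for any algebra and any sequence of at most three simple modules.*

The proof of Theorem A adds one radical layer at a time. Its starting point is that stabilizers are unit groups of algebras, which makes each step linear. This idea is familiar from Belitskii's reduction algorithm (see [Se]), and fixing orbit dimensions along a filtration is in the spirit of [GP]. We show that the resulting local normal forms glue to a separated variety, and we construct an ample line bundle on it.

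## 2. Preliminaries

On a reduced base, a map of vector bundles of constant rank has subbundles as kernel and image. We use this without further comment. In particular, $C\mapsto C+J^iP$ and $C\mapsto C\cap J^iP$ are morphisms on $X(\mathbb S)$.

**Lemma 1.** *Let $C\in X(\mathbb S)$, $M=P/C$ and $N_C=\{n\in N:nC\subseteq C\}$. The stabilizer of $C$ is $1+N_C$, and*
$$\dim (G\cdot C)=\dim N/N_C=\sum_{i=1}^l\dim\operatorname{Hom}_\Lambda(P,S_i)-h_l(M).$$
*Each $h_i$ is upper semicontinuous on $X(\mathbb S)$. Hence $X(\mathbb S,h)$ is locally closed.*

*Proof.* The description of the stabilizer is immediate. Since $P$ is projective, the map $N\to\operatorname{Hom}_\Lambda(P,JM)$ is onto. The preimage of $\operatorname{Hom}_\Lambda(M,JM)$ is $N_C$, which gives the formula.

The space $N_C$ is also the kernel of the bundle map $N\to\operatorname{Hom}_K(C,P/C)$, so $h_l$ is upper semicontinuous. For $h_i$, apply this to $C+J^{i+1}P$. ∎

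We prove a stronger property than Theorem A(2), since it is needed for the induction.

**Definition.** A *split quotient* of a $G$-variety $X$, with fibre dimension $r$, is a surjective morphism $\pi:X\to Y$ to a prevariety satisfying two conditions.

- The fibres of $\pi$ are the orbits.
- $Y$ is covered by open sets $V$ admitting morphisms $s:V\to X$ and $\gamma:V\times\mathbb A^r\to G$ such that
$$V\times\mathbb A^r\longrightarrow\pi^{-1}(V),\qquad(v,t)\longmapsto\gamma(v,t)s(v)$$
is an isomorphism over $V$.

We call $(V,s,\gamma)$ a *chart*. The map $s$ is a section of $\pi$ over $V$.

**Lemma 2.** *Split quotients have the following properties.*

*(a) A split quotient is a geometric quotient, and every invariant morphism to a prevariety factors uniquely through it. It restricts to a split quotient of any stable open subset.*

*(b) If $X$ is covered by stable open subsets having split quotients with fibre dimension $r$, then $X$ has one.*

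*(c) If $a,b:B\to X$ are morphisms with $\pi a=\pi b$, then locally on $B$ we have $b=g\cdot a$ for a morphism $g$ to $G$.*

*(d) Let $L$ be a $G$-equivariant line bundle on $X$. The bundles $s^*L$, for local sections $s$ of $\pi$, glue by means of the $G$-action to a line bundle $\bar L$ on $Y$.*

*Proof.* Part (a) holds because $\pi$ is locally a projection whose fibres are the orbits. For (b), the uniqueness in (a) gives compatible identifications of the quotients on overlaps, and we glue.

For (c), work in a chart. Both $a$ and $b$ are obtained from $s\pi a$ by applying morphisms to $G$.

For (d), two sections are locally related by $s'=g\cdot s$, and $g$ induces an isomorphism $s^*L\to s'^*L$. Stabilizers are unipotent, so they act trivially on the one-dimensional fibres of $L$. Since $Y$ is reduced, the isomorphism is therefore independent of $g$. These isomorphisms consequently patch and satisfy the cocycle condition. ∎

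## 3. Proof of Theorem A

We show by induction on $l$ that $X=X(\mathbb S,h)$ has a split quotient with fibre dimension $r$ and quasi-projective base. This proves (1) and (2). For $l=0$, the variety $X$ is a point.

Let $l\geq1$. Define $X^-$ by deleting the last entries of $\mathbb S$ and $h$. By induction it has a split quotient $\pi^-:X^-\to Y^-$ with $Y^-$ quasi-projective. Let $r^-$ be its fibre dimension, and put $\rho=r-r^-$. There is an equivariant morphism
$$p:X\to X^-,\qquad C\mapsto C+J^lP.$$

Let $\Omega$ be the Grassmannian of quotient spaces of $J^lP/J^{l+1}P$ of dimension $\dim S_l$. For $Q\in\Omega$, write $e_Q:J^lP\to Q$ for the canonical surjection. The morphism
$$\kappa:X\to\Omega,\qquad C\mapsto J^lP/(C\cap J^lP)$$
is $G$-invariant, because $G$ acts trivially on $J^lP/J^{l+1}P$.

### Step 1. Normalizing the truncation

Fix a chart $(V,s,\gamma)$ of $\pi^-$. Write $D_v=s(v)$ and $N_v=N_{D_v}$. Both form vector bundles on $V$, the second by Lemma 1. Put
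$$Z=\{(v,C)\in V\times X: C+J^lP=D_v\}.$$
The map
$$Z\times\mathbb A^{r^-}\longrightarrow(\pi^-p)^{-1}(V),\qquad((v,C),t)\longmapsto\gamma(v,t)C \tag{1}$$
is an isomorphism. Its inverse reads off $(v,t)$ from $p(C')$ and then applies $\gamma(v,t)^{-1}$ to $C'$.

Call two points of $Z$ *equivalent* if their submodules lie in the same $G$-orbit. This happens exactly when they have the same coordinate $v$ and their submodules are conjugate under $1+N_v$.

### Step 2. The equivalence classes are affine subspaces

Let $(v,C)\in Z$ and $Q=\kappa(C)$. The identification $D_v/C=J^lP/(C\cap J^lP)$ gives a linear map
$$q_C:D_v\to Q,\qquad \ker q_C=C,\qquad q_C|_{J^lP}=e_Q.$$
These two properties determine $q_C$.

Let $\mathcal H$ be the vector bundle on $V\times\Omega$ with fibres $\operatorname{Hom}_K(D_v,Q)$. The morphism $(v,C)\mapsto(v,Q,q_C)$ identifies $Z$ with a subvariety of $\mathcal H$. Indeed, on the closed subset where $q|_{J^lP}=e_Q$, the map $q$ is surjective, so $q\mapsto\ker q$ is a morphism to a Grassmannian. The image of $Z$ is the preimage of $X$ under this morphism, and taking kernels gives the inverse. From now on we write points of $Z$ as maps $q$.

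For $n\in N_v$ we have $nJ^lP\subseteq J^{l+1}P\subseteq C$. Hence $q_C\circ(1+n)$ restricts to $e_Q$ on $J^lP$. Its kernel is $(1+n)^{-1}C$, and so
$$q_{(1+n)^{-1}C}=q_C+q_Cn. \tag{2}$$
The equivalence class of $q$ is therefore the affine subspace
$$q+T_q\subseteq\operatorname{Hom}_K(D_v,Q),\qquad T_q=qN_v.$$
As the direction space of this affine subspace, $T_q$ depends only on the class of $q$.

We have $N_C\subseteq N_v$. For $n\in N_v$, the equation $q_Cn=0$ means $nD_v\subseteq C$, which is equivalent to $nC\subseteq C$. Thus
$$N_v/N_C\xrightarrow{\ \sim\ }T_q,\qquad n\mapsto qn. \tag{3}$$
By Lemma 1, $\dim T_q=\rho$ throughout $Z$. So the spaces $T_q$ form a subbundle of the pullback of $\mathcal H$ to $Z$.

### Step 3. Local slices

Choose an affine open subset $B\subseteq V\times\Omega$ and a trivialization $\mathcal H|_B\cong B\times W$. For a subspace $W'\subseteq W$ of codimension $\rho$, put
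$$Z'=\{q\in Z|_B: W=T_q\oplus W'\},\qquad\Sigma=Z'\cap(B\times W').$$
The sets $Z'$ are open unions of equivalence classes, and they cover $Z$ as $B$ and $W'$ vary.

Projecting $q$ to $W'$ along $T_q$ defines a morphism $\nu:Z'\to\Sigma$. By Step 2, $\nu(q)$ is the unique point of $\Sigma$ equivalent to $q$.

Cover $\Sigma$ by open sets $\Sigma'$ on which there are sections $n_1,\dots,n_\rho$ of the pulled-back bundle $(N_v)$ such that $c\,n_1(c),\dots,c\,n_\rho(c)$ is a basis of $T_c$ for every $c\in\Sigma'$. Then
$$\Sigma'\times\mathbb A^\rho\longrightarrow\nu^{-1}(\Sigma'),\qquad(c,u)\longmapsto c+\sum_j u_j\,c\,n_j(c)$$
is an isomorphism. Its inverse sends $q$ to $c=\nu(q)$ together with the coordinates of $q-c$ in this basis.

Combining this with (1) and (2), we see that
$$(c,u,t)\longmapsto\gamma(v(c),t)\Bigl(1+\sum_ju_jn_j(c)\Bigr)^{-1}\ker c$$
is an isomorphism from $\Sigma'\times\mathbb A^\rho\times\mathbb A^{r^-}$ onto a stable open subset of $X$. The orbits in that subset are the fibres of the projection to $\Sigma'$.

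As all the choices vary, these subsets cover $X$. By Lemma 2(b), there is a split quotient $\pi:X\to Y$ with fibre dimension $r$. Each slice $\Sigma$ is identified with an open subset of the prevariety $Y$.

### Step 4. Separatedness

The invariant morphism $(\pi^-p,\kappa)$ induces a morphism
$$f:Y\to Y^-\times\Omega.$$
Let $B$ be as in Step 3. Since $T_q$ is constant on classes, $q\mapsto T_q$ defines a morphism over $B$,
$$\psi:f^{-1}(B)\longrightarrow B\times\operatorname{Gr}_\rho(W).$$

The target is covered by the affine open sets $B\times\{T:T\oplus W'=W\}$. The preimage of such a set is the corresponding slice $\Sigma$. This slice is quasi-affine, being a subvariety of $B\times W'$. Thus $\psi$ is a quasi-affine morphism.

A quasi-affine morphism is separated and pulls ample line bundles back to ample line bundles [EGA, §5.1]. Hence $f^{-1}(B)$ is separated, and $\psi^*\mathcal O(1)$ is ample on it. Here $\mathcal O(1)$ is the Plücker bundle, with fibre $(\det T)^{-1}$ at $T$.

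The sets $B$ cover $Y^-\times\Omega$. So $f$ is separated, and therefore $Y$ is a variety.

### Step 5. Quasi-projectivity

It remains to show that the bundles $\psi^*\mathcal O(1)$ come from a single line bundle on $Y$. By Lemma 1, the spaces $N_{p(C)}/N_C$ form a vector bundle on $X$. It is $G$-equivariant under conjugation. Let $L$ be the dual of its determinant, and let $\bar L$ be the line bundle on $Y$ given by Lemma 2(d).

On each slice $\Sigma\subseteq f^{-1}(B)$, the isomorphism (3) identifies $\bar L$ with $\psi^*\mathcal O(1)$. We check that these identifications agree on overlaps.

Two representatives in $Z$ of the same point of $Y$ have the form $q$ and $qg$, with $g\in1+N_v$. The gluing map of $\bar L$ is induced by $n\mapsto g^{-1}ng$. Under (3), this becomes
$$T_q\longrightarrow T_{qg}=T_q,\qquad qn\longmapsto(qg)(g^{-1}ng)=(qn)g.$$
Composition with $g$ is a unipotent operator, so this map has determinant $1$. The identifications therefore agree, and
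$$\bar L|_{f^{-1}(B)}\cong\psi^*\mathcal O(1).$$

By Step 4, $\bar L$ is $f$-ample. Let $H$ be an ample line bundle on the quasi-projective variety $Y^-\times\Omega$. Then $\bar L\otimes f^*H^{m}$ is ample for large $m$ [EGA, 4.6.13]. Hence $Y$ is quasi-projective, and the induction is complete.

### Step 6. The moduli property

Let $S_0$ be simple, so that $P=\Lambda e$ for a primitive idempotent $e$. A *family* over a variety $B$ is a vector bundle $\mathcal M$ with a $K$-algebra map $\Lambda\to\operatorname{End}(\mathcal M)$. We consider families all of whose fibres have invariants $(\mathbb S,h)$.

Locally on $B$, some section of $e\mathcal M$ generates every fibre as a $\Lambda$-module. It gives a surjection $P\otimes\mathcal O\to\mathcal M$, and hence a locally defined morphism to $X$. The composites with $\pi$ agree on points, so they glue to a classifying morphism $B\to Y$.

If two families have the same classifying morphism, their local maps to $X$ differ locally by a morphism to $G$, by Lemma 2(c). The families are then locally isomorphic. Conversely, every morphism $B\to Y$ lifts locally to $X$, so it locally classifies a pullback of the family $(P/C)_{C\in X}$.

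Thus $\operatorname{Mor}(-,Y)$ is the Zariski sheafification of the functor of isomorphism classes of families. Every natural transformation from that functor to a representable functor factors uniquely through its sheafification. Since the points of $Y$ are the isomorphism classes, $Y$ is a coarse moduli space. ∎

## 4. Proof of Theorem B

In the free algebra $K\langle x,y,w\rangle$, put
$$z=xy+yx,\qquad R=x(zy+yz)+3z^2.$$
Let $I$ be the ideal generated by all words of length $12$, all words of length $11$ other than $x^{11}$, and the four elements
$$xw-wx,\qquad xz+zx,\qquad x^9y-yx^9,\qquad xwR-x^{11}. \tag{4}$$
This ideal is admissible. Let $\Lambda=K\langle x,y,w\rangle/I$.

### The uniserial modules of length 12

Let $U$ be such a module. Since $J^{11}U\neq0$, we have $x^{11}U\ne0$. So we may identify $U$ with $A=K[x]/(x^{12})$, with $x$ acting by multiplication.

The words $x^{10-i}yx^i$ and $x^{10-i}wx^i$ vanish, so $y$ and $w$ map $x^iA$ into $x^{i+2}A$. By the first relation in (4), $w$ is multiplication by an element of $x^2A$.

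Define operators on $A$ by $\theta(x^i)=ix^i$ and $\tau(x^i)=(-1)^ix^i$, and write $\bar f=\tau(f)$. Then $\theta$ is a derivation, $\tau$ is an algebra automorphism, and they commute.

Write $y(x^i)=(-1)^i\sum_{d\ge2}a_d(i)x^{i+d}$. The second relation in (4) reads $x^2y+2xyx+yx^2=0$. It says that each sequence $a_d(0),\dots,a_d(11-d)$ has vanishing second differences. So $a_d(i)$ is an affine-linear function of $i$, and
$$y=x^2(u\theta+v)\tau \tag{5}$$
for some $u=\sum u_jx^j$ and $v=\sum v_jx^j$ in $A$.

For any operator of the form (5), direct multiplication gives
$$z=-x^3u\tau,\qquad z^2=-x^6u\bar u,$$
$$zy=-x^5u(\bar u\theta+\bar v),\qquad yz=x^5\bigl(u\bar u\theta+3u\bar u+u\,\theta(\bar u)+v\bar u\bigr).$$
Hence $R$ acts as multiplication by
$$R=x^6\bigl(v\bar u-u\bar v+u\,\theta(\bar u)\bigr). \tag{6}$$

Both $x^9y$ and $yx^9$ vanish on $xA$. Evaluating them at $1$ shows that the third relation in (4) is equivalent to
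$$2v_0=-9u_0. \tag{7}$$

The fourth relation forces
$$(u_0,u_1)\neq(0,0). \tag{8}$$
Indeed, suppose $u\in x^2A$. Then $v\bar u-u\bar v$ is odd and divisible by $x^2$, hence by $x^3$. By (6), $R\in x^9A$, and so $xwR=0\ne x^{11}$.

### Their endomorphism algebras

An endomorphism of $U$ is multiplication by an element $f\in A$ that commutes with $y$. The elements $1,x^9,x^{10},x^{11}$ do commute with $y$. If they did not span $\operatorname{End}U$, there would be an endomorphism
$$f=x^k+\text{higher terms},\qquad1\le k\le8.$$

By (8), there is a least $m\in\{0,1\}$ with $u_m\ne0$. If $m=1$, then $v_0=0$ by (7). In either case,
$$y(x^i)=(-1)^i(u_mi+v_m)x^{i+m+2}+\text{higher terms}.$$
Comparing the coefficients of $x^{i+k+m+2}$ in $yf(x^i)=fy(x^i)$ gives
$$(-1)^k\bigl(u_m(i+k)+v_m\bigr)=u_mi+v_m\qquad(0\le i\le9-k-m).$$

If $k$ is even, the equation for $i=0$ gives $ku_m=0$, with $k\in\{2,4,6,8\}$. If $k$ is odd, then $k\le7$, and subtracting the equations for $i=0$ and $i=1$ gives $2u_m=0$. Both are impossible when $\operatorname{char}K\neq2,3$.

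Thus $\operatorname{End}U=K\oplus x^9A$ for every $U$, which proves (1).

### The obstruction

Let $B=\mathbb A^1\times(\mathbb A^1\setminus\{0\})$. For $(\varepsilon,\beta)\in B$, define $U(\varepsilon,\beta)$ by (5) with
$$u=\varepsilon+\beta x,\qquad v=-\tfrac92u+\tfrac12\beta x,\qquad w=-\beta^{-2}x^2.$$
Condition (7) holds, and (6) gives
$$R=x^6\bigl(\varepsilon\beta x-\beta x(\varepsilon+\beta x)\bigr)=-\beta^2x^8.$$
So all the relations hold. Taking the annihilator of the generator $1\in A$ defines a morphism $B\to X(\mathbb S)$.

*If $\varepsilon\ne0$, then $U(\varepsilon,\beta)\cong U(\varepsilon,-\beta)$.* Let $g\in1+xA$ be the square root of $u/\bar u$. Then
$$\bar g=g^{-1},\qquad\frac{\theta(\bar g)}{\bar g}=-\frac{\beta x}{2}\Bigl(\frac1u+\frac1{\bar u}\Bigr).$$
Conjugation by $g$ fixes $x$ and $w$, and
$$g^{-1}yg=x^2\,\frac{\bar u}{u}\Bigl(u\theta+u\frac{\theta(\bar g)}{\bar g}+v\Bigr)\tau
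=x^2\bigl(\bar u\theta-\tfrac92\bar u-\tfrac12\beta x\bigr)\tau.$$
This is the action of $y$ on $U(\varepsilon,-\beta)$.

*On the other hand, $U(0,\beta)\not\cong U(0,-\beta)$.* On $U(0,\beta)$ we have $x^7z=-\beta x^{11}$. Hence $x^7z+\beta x^{11}$ annihilates the first module and not the second.

Suppose that a morphism as in (2) exists, and let $\phi$ be its composite with $B\to X(\mathbb S)$. Put $\iota(\varepsilon,\beta)=(\varepsilon,-\beta)$. Choose an affine open neighbourhood $Y_0$ of $\phi(0,1)$, and set
$$B_0=\phi^{-1}(Y_0)\cap\iota\bigl(\phi^{-1}(Y_0)\bigr).$$
The curve $\varepsilon=0$ is irreducible and $\iota$-stable, so it meets $B_0$.

The morphisms $\phi$ and $\phi\iota$ from $B_0$ to the affine scheme $Y_0$ agree on the dense subset $\varepsilon\ne0$. They therefore agree everywhere on $B_0$. This gives $\phi(0,\beta)=\phi(0,-\beta)$ for some $\beta$, a contradiction. ∎

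## 5. Graded algebras

The following complement to Theorem B is an instance of the mechanism behind the $\hat U$-theorems [BDHK, Q, Mo]. We claim no novelty for the method, but include a direct proof.

Suppose $I$ is homogeneous for path length. Then $P=\bigoplus_{j\ge0}P_j$ with $J^jP=P_{\ge j}$, and $N=\bigoplus_{k\ge1}N_k$ is graded by degree. The graded submodules in $X(\mathbb S)$ form a closed subvariety $X^{\rm gr}$ of a product of Grassmannians of the $P_j$. In particular, $X^{\rm gr}$ is projective.

Passing to lowest-degree terms defines a $G$-invariant morphism
$$X(\mathbb S)\to X^{\rm gr},\qquad C\mapsto\bar C.$$
Let $t\in K^*$ act on $P_j$ by $t^j$. Then $t\mapsto t\cdot C$ extends to a morphism $\mathbb A^1\to X(\mathbb S)$ with value $\bar C$ at $0$.

**Proposition 3.** *If $\Lambda$ is graded by path length, the following are equivalent.*

*(a) The orbits in $X(\mathbb S)$ are the nonempty fibres of a morphism to a prevariety.*

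*(b) The function $h_l$ is locally constant on $X(\mathbb S)$.*

*(c) Each connected component of $X(\mathbb S)$ has a split quotient with quasi-projective base.*

*Proof.* Clearly (c) implies (a). Orbit dimension is lower semicontinuous, while fibre dimension is upper semicontinuous on the source. So (a) implies (b), by Lemma 1.

Assume (b), and work in one connected component, with orbit dimension $r$. It contains $\bar C$ whenever it contains $C$. Over a small affine open subset $B$ of its graded locus, choose a graded vector space decomposition $P=F\oplus E$ with $E$ complementary to every point of $B$.

Let $W_k$ be the space of linear maps $F\to E$ of degree $k$. A point $C$ with $\bar C\in B$ is the graph of a map $\sum_{k\ge0}c_k$ with $c_k\in W_k$, and $\bar C$ is the graph of $c_0$. Being a submodule is a closed condition. So the preimage $X_B$ of $B$ is closed in $B\times\prod_{k\geq1}W_k$, and hence affine.

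For $n\in N_k$, the element $1+n$ leaves $c_0,\dots,c_{k-1}$ unchanged. It adds to $c_k$ the composite
$$\delta_k(n):F\cong\bar C\xrightarrow{\ n\ }P/\bar C\cong E.$$
The ranks of the linear maps $\delta_k:N_k\to W_k$ are lower semicontinuous on $B$, and their sum is $\dim N/N_{\bar C}=r$. Hence each rank is locally constant.

After shrinking $B$, choose subspaces $N_k'\subseteq N_k$ and $W_k'\subseteq W_k$ such that $\delta_k$ induces an isomorphism $N_k'\to W_k/W'_k$ at every point of $B$. Let $\Sigma\subseteq X_B$ be the closed subvariety on which $c_k\in W_k'$ for all $k\ge1$. Then
$$\prod_kN_k'\times\Sigma\longrightarrow X_B,\qquad((n_k),C)\longmapsto(1+n_1)(1+n_2)\cdots C$$
is an isomorphism. Its inverse solves successively for $n_1,n_2,\dots$, each by an invertible linear system.

An orbit $O\subseteq X_B$ is therefore isomorphic to $\mathbb A^r\times(O\cap\Sigma)$. Since $O$ is irreducible of dimension $r$, it meets $\Sigma$ in exactly one point. So $\Sigma$ is a split quotient of $X_B$.

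By Lemma 2(b), these quotients glue. The result is affine and of finite type over the projective variety $X^{\rm gr}$, and hence quasi-projective. ∎

## 6. Proof of Theorem C

Let $Y$ be a nonempty quasi-projective variety. We can write
$$Y=Z\setminus\{f_0=\dots=f_m=0\}\subseteq\mathbb P^n,$$
where the $f_j$ are linear forms and $Z$ is the common zero set of quadrics $g_k=\sum_{a,b}g_k^{ab}t_at_b$. To arrange this, cut out a projective closure of $Y$ and its boundary by forms of one degree $d$, and apply the $d$-th Veronese embedding. The Veronese variety is cut out by quadrics, and a linear equation can be replaced by its products with the coordinates.

Take the quiver with vertices $0,1,2,3$ and arrows
$$\alpha_a:0\to1,\qquad\beta_a:1\to2,\qquad\gamma_j:2\to3,\qquad\eta_{ab}:1\to3,$$
where $0\le a,b\le n$ and $0\le j\le m$. Composing paths from right to left, impose the admissible relations
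$$\beta_a\alpha_b=\beta_b\alpha_a,\qquad\sum_{a,b}g_k^{ab}\beta_a\alpha_b=0,\qquad\eta_{ab}\,f_j(\alpha)=\gamma_j\beta_a\alpha_b. \tag{9}$$
Let $\mathbb S$ be the sequence of simple modules at $0,1,2,3$. Here $N=0$. So all the $h_i$ vanish, and the points of $X(\mathbb S)=Y(\mathbb S,0)$ are the isomorphism classes.

A module with layering $\mathbb S$ is a representation with $K$ at each vertex for which the scalar vectors $\alpha,\beta,\gamma$ are all nonzero. The first two sets of relations say that $[\alpha]=[\beta]\in Z$.

Choose $b$ with $\alpha_b\ne0$, so that also $\beta_b\neq 0$. Writing $f=(f_0,\dots,f_m)$, the third set of relations gives
$$\eta_{bb}\,f(\alpha)=\beta_b\alpha_b\,\gamma\neq0.$$
Hence $[\alpha]\in Y$ and $[\gamma]=[f(\alpha)]$. Rescale the bases at vertices $2$ and $3$ so that $\beta=\alpha$ and $\gamma=f(\alpha)$. The relations then determine $\eta$, and the module has the form
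$$\beta=\alpha,\qquad\gamma=f(\alpha),\qquad\eta_{ab}=\alpha_a\alpha_b. \tag{10}$$

Conversely, for $[\alpha]\in Y$, the formulas (10) satisfy (9) and define a module with layering $\mathbb S$. Rescaling $\alpha$ does not change its isomorphism class.

The map $X(\mathbb S)\to Y$ sending $C$ to $[\alpha]$ is therefore bijective. It is a morphism, since it records the one-dimensional quotient $e_1(P/C)$ of $e_1P$. Its inverse is a morphism on each chart $\alpha_b=1$, by (10). Thus $X(\mathbb S)\cong Y$.

For optimality, let $\mathbb S$ have at most three terms, over any algebra $\Lambda$. Replacing $\Lambda$ by $\Lambda/J^3$ does not change $X(\mathbb S)$. The algebra $\Lambda/J^3$ is graded by path length, because its relations are quadratic relations together with all paths of length three.

By the beginning of Section 5, every point of $X(\mathbb S)$ is joined to a point of $X^{\rm gr}$ by a morphism from $\mathbb A^1$. If $X(\mathbb S)\cong\mathbb A^1\setminus\{0\}$, all these morphisms are constant. Then $X(\mathbb S)=X^{\rm gr}$ is projective, a contradiction. ∎
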